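# Circular Wilson loop in $\mathcal N=2$ superconformal $SU(N)^L$ quivers at strong coupling: all orders in $1/N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading strong-coupling term at every order of the $1/N$ expansion of the circular Wilson loop in the $\mathcal N=2$ superconformal $SU(N)^L$ circular quiver, for any $L$ and any ratios of the gauge couplings. The genus $p$ correction scales as $(\lambda^{3/2}/N^2)^p$, as conjectured by Beccaria and Tseytlin for the $\mathbb Z_2$ orbifold. Its coefficient is a finite sum of intersection numbers, weighted by an explicit Wiener–Hopf factor of the localization kernel. At equal couplings the sum becomes a single Hodge integral, which is an equivariant Gromov–Witten invariant of $\mathbb C^2\times[\mathbb C^2/\mathbb Z_L]$. For $L=2$ we evaluate it through order $1/N^8$. For unequal couplings we find the $1/N^2$ term in closed form.

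## 1 Introduction and summary

Localization [2] reduces the circular BPS Wilson loop of an $\mathcal N=2$ theory to a matrix integral. The $1/N$ expansion of this integral at large 't Hooft coupling gives predictions for higher-genus amplitudes of the dual string.

We consider the circular quiver with gauge group $SU(N)^L$ and couplings $\lambda_1,\dots,\lambda_L$, parametrized by

$$\frac1\lambda=\frac1L\sum_I\frac1{\lambda_I},\qquad \theta_I=\frac{2\pi\lambda}{L\lambda_I},\qquad \sum_I\theta_I=2\pi .\tag{1.1}$$

At equal couplings it is the $\mathbb Z_L$ orbifold of $\mathcal N=4$ SYM. Let $\mathcal W_I$ be the Wilson loop of node $I$, with no $1/N$ in front of the trace. Using the string argument of [4], Beccaria and Tseytlin [1] conjectured that in the $\mathbb Z_2$ orbifold

$$\langle\mathcal W_I\rangle\simeq W_0\sum_{p\ge0}w_{p,I}\,\epsilon^{2p},\qquad \epsilon^2=\frac{\lambda^{3/2}}{4N^2},\qquad W_0=\sqrt{\tfrac2\pi}\,N\lambda^{-3/4}e^{\sqrt\lambda}.\tag{1.2}$$

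Here $\simeq$ means that we keep the leading large $\lambda$ term at each order in $1/N$. In $\mathcal N=4$ SYM one has $w_p=1/(24^p\,p!)$ [3]. In [1] the $p=1$ term was related to the free energy and studied numerically, also for unequal couplings.

Later work on the non-planar terms has concerned equal couplings. For $L=2$ the coefficient $w_1$ follows from [8]. Ref. [9] identified (1.2) with a double scaling limit, and obtained $w_2$ and the free energy through order $1/N^{10}$. For general $L$, $w_1$ and the $1/N^2$ term in the free energy were found in [10].

For unequal couplings the analytic results we know of are planar. Zarembo [5] solved the two-node model at strong coupling. Ouyang [6] treated special limits of the $L$-node model and conjectured the general planar Wilson loop. Bercini et al. [7] recently expressed planar observables at any coupling through block Bessel kernels, and gave the strong-coupling endpoints of the densities for all $L$.

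### Summary of the results

We derive (1.2) for all $p$, all $L$ and all fixed $\theta_I>0$, and give a formula for every coefficient, eq. (3.12).

At equal couplings this formula reduces to

$$w_p=L^{1-2p}\int_{\overline{\mathcal M}_{p,1}(B\mathbb Z_L)}\frac{c\big(R\pi_*(\mathcal L\oplus\mathcal L^{-1})\big)}{c(R\pi_*\mathcal O)^2}\;\frac1{1-\psi}\,.\tag{1.3}$$

The integral runs over genus $p$ curves $\pi$ with an $L$-th root $\mathcal L$ of the trivial bundle and one untwisted marked point. The symbol $c$ denotes the total Chern class. For the $\mathbb Z_2$ orbifold, with $x=\lambda^{3/2}/N^2$, we obtain

$$\frac{\langle\mathcal W\rangle}{W_0}\simeq1-\frac{x}{192}+\frac{x^2}{18432}-\frac{7\,x^3}{10616832}+\frac{179\,x^4}{17836277760}+\dots\tag{1.4}$$

The first two corrections agree with [9], and the next two are new.[^1] For general $L$,

$$w_1=\frac{2-L^2}{24L^2},\qquad w_2=\frac1{1152}+\frac{(L^2-1)(L^2-4)}{1440L^4},\tag{1.5}$$

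where $w_1$ agrees with [10] and $w_2$ is new.

For arbitrary couplings introduce angles $\varphi_I$ with $\varphi_I-\varphi_{I-1}=\theta_I$. The first two coefficients are

$$w_{0,I}=L\int_{-\infty}^\infty\frac{dt}{\prod_J4\sin^2\frac{\varphi+it-\varphi_J}{2}},\qquad \varphi_{I-1}<\varphi<\varphi_I,\tag{1.6}$$

$$w_{1,I}=\frac1{24L^2}\Big[2-L^2+2\sum_{J\ne K}\cot\frac{\varphi_J-\varphi_K}2\,\frac{\partial}{\partial\varphi_J}\Big]w_{0,I}.\tag{1.7}$$

For $L=2$ this shows that the exponent estimated numerically in [1] is exactly $3/2$ for every ratio of the couplings.

The derivation uses the standard methods of large $N$ matrix models. We neglect instantons and assume that the $1/N$ expansion around the one-cut saddle exists. The planar densities at large $\lambda$ are found by matching bulk and edge expansions, as in [5, 6], and we do not prove bounds on the remainders. We have not summed the series (1.2) in closed form.

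Section 2 expresses all genera through planar data, and section 3 computes these data at strong coupling. Sections 4 and 5 treat equal and unequal couplings. Appendix A evaluates the genus three and four terms in (1.4).

[^1]: The note added to [1] quotes $-1/32$ for the coefficient of $x$. Inserting $\Delta F\simeq\frac14\sqrt\lambda$ from [8] into the relation $\Delta q=-\frac{\lambda^2}{8}\Delta F'$ of [1] gives $\frac1{96}-\frac1{64}=-\frac1{192}$. This is the value originally conjectured in [1].

## 2 Matrix model representation

Let $\xi_{Ii}$ be the eigenvalues multiplied by $2\pi$, and let $\mathsf C_{IK}=2\delta_{IK}-\delta_{I,K+1}-\delta_{I,K-1}$ be the affine Cartan matrix. The partition function is [2]

$$Z=\int\prod_I\Big[d^N\xi_I\,\delta\big(\textstyle\sum_i\xi_{Ii}\big)\,e^{-\frac{2N}{\lambda_I}\sum_i\xi_{Ii}^2}\displaystyle\prod_{i<j}(\xi_{Ii}-\xi_{Ij})^2\Big]\prod_{I,K}\prod_{i,j}H\Big(\frac{\xi_{Ii}-\xi_{Kj}}{2\pi}\Big)^{\mathsf C_{IK}/2},\tag{2.1}$$

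$$\log H\Big(\frac{\xi}{2\pi}\Big)=-\int_0^\infty dk\,\frac{\cos k\xi-1+\frac12k^2\xi^2}{2k\sinh^2\pi k}.$$

We study $\mathcal W_I(s)=\sum_ie^{s\xi_{Ii}}$, the Laplace transform of the density. The Wilson loop is $\mathcal W_I(1)$.

A fluctuation $\nu_I$ of the densities has zero mass and zero first moment. In terms of its Laplace transform, its action is

$$Q[\nu]=\int_0^\infty\frac{dk}k\,\nu(-ik)^TM(ik)\,\nu(ik),\qquad M(s)=1-\frac{\mathsf C}{4\sin^2\pi s}.\tag{2.2}$$

Since $M(ik)>0$, the effective action is strictly convex.

### The genus expansion in terms of planar data

We use two published results.

First, consider several species of eigenvalues with Vandermonde repulsion and a strictly convex pair interaction that is analytic near the support. If the densities vanish as square roots, the $1/N$ expansion obeys the topological recursion. Its input is the planar one-point function $G_I(s)$ and the planar connected two-point function $G_{IK}(s,s')$ [11]. This covers (2.1), because each $\delta$-function is the limit of a pair interaction proportional to $(\sum_i\xi_{Ii})^2$.

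Second, the recursion is solved by a sum over stable graphs [12, 13]. To state the solution, let $\mu_I$ be the right endpoint of the $I$-th cut. Define power series $Y$, $\Lambda$, $E$ by the large $s$ and $s'$ expansions

$$\begin{aligned}G_I(s)&\sim\frac{e^{s\mu_I}}{\sqrt{2\pi}\,s^{3/2}}\,Y_I\big(-\tfrac1s\big),\qquad G_{IK}(s,s')\sim\frac{e^{s'\mu_K}}{\sqrt{2\pi s'}}\,\Lambda_{IK}\big(s,-\tfrac1{s'}\big)\quad(s\text{ fixed}),\\ G_{IK}(s,s')&\sim\frac{e^{s\mu_I+s'\mu_K}}{2\pi}\Big[\frac{\sqrt{ss'}}{s+s'}\,\delta_{IK}+\frac{E_{IK}(-\frac1s,-\frac1{s'})}{\sqrt{ss'}}\Big].\end{aligned}\tag{2.3}$$

For a left endpoint, the corresponding argument of $G$ changes sign. The genus $p\ge1$ term is then

$$\langle\mathcal W_I(s)\rangle_p=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\{K_v\}}\Big[\prod_v\int_v\Big]\,\Lambda_{IK_0}(s,\psi_0)\prod_{\text{edges }(v,v')}E_{K_vK_{v'}}(\psi,\psi').\tag{2.4}$$

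The graphs $\Gamma$ are connected and have one leg, attached at the vertex $v=0$. A vertex has genus $g_v$ and valence $n_v$ with $2g_v-2+n_v>0$. The total genus is $p=\sum_vg_v+h_1$, where $h_1$ is the number of loops of $\Gamma$. Each vertex is labelled by one of the $2L$ endpoints, $K_v$, and each half-edge carries a cotangent class $\psi$. The vertex integral is

$$\int_v(\cdots)=\sum_{m\ge0}\frac{Y_K(0)^{2-2g-n-m}}{m!}\int_{\overline{\mathcal M}_{g,n+m}}(\cdots)\prod_{j=n+1}^{n+m}\psi_j\big[Y_K(0)-Y_K(\psi_j)\big].\tag{2.5}$$

All sums are finite for dimensional reasons. The same sum without the leg gives the genus $p\ge2$ term of $\log Z$, up to a coupling-independent constant.

As a check of the normalization, in the Gaussian $U(N)$ model (2.4) gives the exact genus one term $\frac{\lambda}{48N}I_2(\sqrt\lambda)$ of [3].

## 3 Strong coupling limit

At large $\lambda$ the right endpoints lie at $\mu_I=\sqrt\lambda+u_I$ with finite $u_I$. In the variable $\eta=\xi-\sqrt\lambda$ the planar equations become Wiener–Hopf equations on the half-lines $\eta\le u_I$, with matrix kernel $M$. For $L=2$ this kernel was factorized in [5]. We now factorize it for all $L$.

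### 3.1 Factorization of the kernel

Define

$$X(\varphi)=\log4-\sum_J\log\Big(4\sin^2\frac{\varphi-\varphi_J}2\Big),\qquad c_J(\varphi)=\frac{\partial X}{\partial\varphi_J}=\cot\frac{\varphi-\varphi_J}2 .\tag{3.1}$$

On each interval $(\varphi_{I-1},\varphi_I)$ the function $X$ is convex and has a single minimum $\chi_I$. Since $X'=-\sum_Jc_J$ has $L$ zeros per period, there are no other critical points. Put

$$u_I=X(\chi_I),\qquad X''_I=X''(\chi_I),\qquad h_I=L/\sqrt{2X_I''}.$$

Let $X_I$ be the branch of $X$ that is real on the $I$-th interval. For $f$ in the span of $1,c_1,\dots,c_L$ define

$$\Psi_I[f](s)=\frac{L}{2B(s,\frac12)}\int_{-\infty}^\infty dt\,\big(e^{sX_I}f\big)(\chi_I+it),\qquad \tilde\Psi_I[f](s)=\frac{L}{2B(s+\frac12,\frac12)}\int_{\varphi_{I-1}}^{\varphi_I}d\varphi\,e^{-sX_I}f,\tag{3.2}$$

where $B$ is the Euler beta function. Integrals of this Lauricella type also appear in the mirror description of the $A_{L-1}$ singularity [16]. We claim that

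$$M(s)\,\Psi[f](s)=\tilde\Psi[f](-s).\tag{3.3}$$

Take first $f=1$ and $0<\mathrm{Re}\,s<\frac12$. Let $A_I=\int dt\,e^{sX_I}$ and $D_I=\int d\varphi\,e^{sX_I}$ be the vertical and horizontal integrals. Let $U^\pm$ and $V^\pm$ be the upward integrals of $e^{sX_I}d\varphi$ along the upper and lower halves of the right ($+$) and left ($-$) boundaries of the $I$-th strip. Cauchy's theorem gives

$$iA_I=U^\pm+V^\pm,\qquad U^--U^+=V^+-V^-=D_I .$$

With $q=e^{2\pi is}$, we have $e^{sX_I}=q^{\pm1}e^{sX_{I+1}}$ in the upper and lower half-planes respectively. Hence

$$iA_{I+1}=q^{-1}U^++qV^+,\qquad iA_{I-1}=qU^-+q^{-1}V^- .$$

Adding these gives $A_{I+1}+A_{I-1}=2\cos(2\pi s)A_I+2\sin(2\pi s)D_I$, that is, $MA=\cot(\pi s)D$. Since $B(s,\frac12)=\cot(\pi s)B(\frac12-s,\frac12)$, this is (3.3) for $f=1$. The matrix $M$ does not depend on the $\varphi_J$, so applying $s^{-1}\partial/\partial\varphi_J$ gives (3.3) for $f=c_J$. The identity extends to all $s$ by analytic continuation.

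Next consider small $s$. At large $|t|$ we have $X_I=\log4-L|t|+i\,\mathrm{const}\cdot\mathrm{sign}\,t$, up to exponentially small terms. Therefore $A_I=\frac{2\cdot4^s}{Ls}+O(s)$. Also $B(s,\frac12)=\frac{4^s}{s}+O(s)$. Thus

$$\Psi_I[1](s)=1+O(s^2),\qquad \tilde\Psi_I[1](0)=\frac{L\theta_I}{2\pi}=\frac\lambda{\lambda_I}.\tag{3.4}$$

Now choose the basis

$$f_K(\varphi)=\frac{X'(\varphi)}{2X''_K}\cot\frac{\varphi-\chi_K}2,\qquad f_K(\chi_J)=\delta_{JK}.$$

These functions are periodic, bounded at $\pm i\infty$, and have only simple poles at the $\varphi_J$. They therefore lie in the span of $1$ and the $c_J$. Any $f$ in this span equals $\sum_Kf(\chi_K)f_K$ up to a multiple of $X'$, which drops out of (3.2). Define the matrices

$$\Phi_{IK}=\frac{\Psi_I[f_K]}{h_K},\qquad\tilde\Phi_{IK}=\frac{\tilde\Psi_I[f_K]}{h_K}.\tag{3.5}$$

The steepest descent path from $\chi_I$ meets no other critical point. So throughout $\mathrm{Re}\,s\ge0$, at large $|s|$,

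$$e^{-su_I}\Phi_{IK}(s)\sim R_{IK}(-1/s),\qquad R(0)=1,\qquad e^{su_I}\tilde\Phi_{IK}(s)\to\delta_{IK}.\tag{3.6}$$

This defines the power series $R(\psi)$. Its coefficients are given by the ordinary saddle point expansion of (3.2).

The matrices $\Phi$ and $\tilde\Phi$ are analytic in $\mathrm{Re}\,s\ge0$, except for a simple pole of $\tilde\Phi$ at $s=0$. This pole cancels in $\Phi^T\tilde\Phi$. Indeed, by (3.4) all rows of $\Phi(0)$ are equal, while the column sums of the residue are derivatives of the constant $\sum_I\theta_I$.

By (3.3), $\Phi(s)^T\tilde\Phi(s)=\Phi(s)^TM(s)\Phi(-s)$, which goes into its transpose under $s\to-s$. It is therefore entire, and by (3.6) it tends to $1$ at infinity. Liouville's theorem gives

$$\Phi(s)^{-1}=\tilde\Phi(s)^T,\qquad M(s)^{-1}=\Phi(s)\,\Phi(-s)^T.\tag{3.7}$$

This is an instance of a twisted period relation [17].

### 3.2 Planar densities

Near the right endpoints write

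$$G_I(s)=\frac{e^{s\sqrt\lambda}}{\epsilon\sqrt{2\pi}}\,s^{-3/2}\,\Psi_I(s).\tag{3.8}$$

The function $\Psi_I$ must satisfy an edge equation and match the bulk solution [5, 6].

*Edge equation.* The density is of order $N\lambda^{-3/4}$, so the curvature $4N/\lambda_I$ of the external potential is negligible. By (2.2), the transform of the total force is proportional to $\mathrm{sign}(k)MG$, and hence to $(-s)^{-3/2}M\Psi$. The density must live on $\eta\le u_I$ and the force on $\eta\ge u_I$, both with square-root behaviour. So $e^{-su_I}\Psi_I$ must be analytic and bounded in the right half-plane. Likewise $e^{-su_I}(M\Psi)_I$ must be analytic and bounded in the left half-plane.

*Matching.* The bulk density is a series in $(\lambda-\xi^2)^{1/2-n}$. With $\sigma=s\sqrt\lambda$ its transform is

$$N\Big[\frac{2I_1(\sigma)}\sigma+\sum_{n\ge0}\beta_{n,I}\,\sigma^nI_n(\sigma)\Big].$$

A finite edge limit requires $\beta_n=O(\lambda^{-(n+1)/2})$, and normalization requires $\beta_0=0$. Thus $\Psi=1+\frac12\lambda\beta_1s^2+\dots$.

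The terms $s^{2m}\sigma^nI_n(\sigma)$ with $m\ge0$ produce no force in the bulk. So at leading order only the Wigner term and the double pole of $M$ acting on $\beta_1$ contribute. The saddle point equation becomes $1-\lambda(\mathsf C\beta_1)_I/8\pi^2=\lambda/\lambda_I$. The matching conditions are therefore

$$\Psi_I=1+O(s^2),\qquad(M\Psi)_I(0)=\lambda/\lambda_I .$$

By (3.3), (3.4) and (3.6), all these conditions are met by

$$\Psi_I=\Psi_I[1]=\sum_K\Phi_{IK}h_K.\tag{3.9}$$

It remains to check signs. Up to positive constants, the transforms of the density and of the restoring force are

$$\frac{\Gamma(s+\frac12)}{\sqrt s\,\Gamma(s+1)}\,A_I(s)\qquad\text{and}\qquad\frac{\Gamma(s)}{\sqrt s\,\Gamma(s+\frac12)}\,D_I(-s).$$

Each factor is the Laplace transform of a positive function. For $A_I$ this holds because $\mathrm{Im}\,X'$ has the sign of $\mathrm{Im}\,\varphi$, so $\mathrm{Im}\,\varphi$ is monotonic along the steepest descent path. The density is thus positive and the force is confining. By convexity, (3.9) is the equilibrium solution.

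Setting $s=1$ gives (1.6). The endpoints $u_I$ agree with those of [7]. When all the $\varphi_J$ merge, (1.6) gives $\Gamma(L)\Gamma(L+1)/\Gamma(2L)$ for the remaining interval, in agreement with [6].

### 3.3 Two-point function

The planar two-point function is the covariance of the Gaussian weight $e^{-Q[\nu]}$, with $\nu_I$ supported on the $I$-th cut. As $\lambda\to\infty$ the cuts exhaust the half-lines $\eta\le u_I$. The two moment constraints then drop out. They can be imposed by multiplying $\nu(s)$ by $s^2/(s+\delta)^2$, which changes $Q$ by an amount that vanishes as $\delta\to0$.

Set $\nu(s)=\sqrt s\,\Phi(s)\zeta(s)$. By (3.6) and (3.7), the support condition says that $\zeta(s)=\int_{-\infty}^0d\eta\,e^{s\eta}\hat\zeta(\eta)$. The action becomes $Q=\pi\int d\eta\,\hat\zeta^T\hat\zeta$. Thus $\hat\zeta$ is white noise, $\langle\zeta_I(s)\zeta_K(s')\rangle=\delta_{IK}/[2\pi(s+s')]$, and

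$$G_{IK}(s,s')\simeq e^{(s+s')\sqrt\lambda}\,\frac{\sqrt{ss'}}{2\pi(s+s')}\,\big[\Phi(s)\Phi(s')^T\big]_{IK}.\tag{3.10}$$

Fluctuations at opposite ends of the cuts decouple. Their overlap in the form $Q$ is the Fourier transform of an integrable function at frequency $2\sqrt\lambda$, and this tends to zero.

### 3.4 The result at all genera

The coefficients of $Y$, $\Lambda$, $E$ are Taylor coefficients in the square root of the distance to an endpoint. The interaction is analytic in the $\lambda$-independent strip $|\mathrm{Im}\,\xi|<2\pi$. These coefficients are therefore contour integrals at finite distance from the endpoint, and their limits can be read off from (3.8)–(3.10):

$$\begin{gathered}\epsilon\,Y(\psi)\to R(\psi)h,\qquad E(\psi,\psi')\to\frac{1-R(\psi)R(\psi')^T}{\psi+\psi'},\\ e^{-\sqrt\lambda}\Lambda(1,\psi)\to\frac1{\sqrt{2\pi}}\frac{\Phi(1)R(\psi)^T}{1-\psi}.\end{gathered}\tag{3.11}$$

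The leg does not couple to the left endpoints in this limit, and neither do edges starting at right endpoints. So every vertex in (2.4) sits at a right endpoint.

A vertex scales as $\epsilon^{2g_v-2+n_v}$, so each graph scales as $\epsilon^{2p-1}$. Since $W_0=e^{\sqrt\lambda}/(\epsilon\sqrt{2\pi})$, we obtain (1.2) with

$$\boxed{\;w_{p,I}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{K_v=1}^L\Big[\prod_v\int_v\Big]\frac{[\Phi(1)R(\psi_0)^T]_{IK_0}}{1-\psi_0}\prod_{\text{edges}}\Big[\frac{1-R(\psi)R(\psi')^T}{\psi+\psi'}\Big]_{K_vK_{v'}}\;}\tag{3.12}$$

Here $\int_v$ is (2.5) with $Y=Rh$. Every ingredient is given explicitly by (3.1), (3.2) and (3.5), and depends only on the $\theta_I$.

## 4 Orbifold theory

At equal couplings we may take $X=-\log\cos^2\frac{L\varphi}2$. Then $\chi_K=2\pi K/L$, $u_K=0$ and $h_K=1$.

For $j=0,\dots,L-1$ the function $f=e^{i(j-L/2)\varphi}/\cos\frac{L\varphi}2$ is admissible in (3.2) and equals $e^{ij\chi_K}$ at $\chi_K$. For this $f$, (3.2) is a beta integral. Hence $\Phi$ is diagonal in the discrete Fourier basis. With $a=j/L$, the eigenvalues of $\Phi$ and $R$ are

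$$\Phi_a(s)=\frac{\Gamma(s+a)\Gamma(s+1-a)}{\Gamma(s)\Gamma(s+1)},\qquad r_a(\psi)=\exp\sum_{n\ge1}\frac{B_{2n}-B_{2n}(a)}{n(2n-1)}\,\psi^{2n-1},\tag{4.1}$$

where $B_{2n}(a)$ are Bernoulli polynomials.

Since $r_0=1$, we have $Rh=h$, and only $m=0$ survives in (2.5). Averaging over $I$ reduces the leg to $1/[L(1-\psi_0)]$. Summing over the vertex labels imposes conservation of $j$ modulo $L$ at each vertex. Therefore

$$w_p=\sum_\Gamma\frac{L^{-h_1}}{|\mathrm{Aut}\,\Gamma|}\sum_{\mathbb Z_L\text{ flows}}\ \prod_v\int_{\overline{\mathcal M}_{g_v,n_v}}\frac1{1-\psi_0}\prod_{\text{edges}}\frac{1-r_a(\psi)r_a(\psi')}{\psi+\psi'}.\tag{4.2}$$

In particular, every $w_p$ is rational. For $L=1$ only the one-vertex graph remains. This gives the $\mathcal N=4$ value $1/(24^pp!)$, in line with the relation between Gaussian edge correlators and intersection numbers [19].

### 4.1 Hodge integral

Chiodo's formula [14], in the form of Corollary 4 of [15], writes the push-forward of $c(-R\pi_*\mathcal L)$ to $\overline{\mathcal M}_{p,1}$ as a sum over graphs and $\mathbb Z_L$ flows. The weight of a graph is $L^{2p-1-h_1}/|\mathrm{Aut}\,\Gamma|$, and the edge factor is

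$$\frac1{\psi+\psi'}\Big\{1-\exp\sum_{m\ge1}\frac{(-1)^{m-1}B_{m+1}(a)}{m(m+1)}\big[\psi^m-(-\psi')^m\big]\Big\}.$$

There are also vertex and leg factors, of the same exponential form with $B_{m+1}(0)$.

The exponents are linear in the Chern characters. For the class in (1.3) we must therefore replace

$$B_{m+1}(a)\to2B_{m+1}(0)-B_{m+1}(a)-B_{m+1}(1-a).$$

The vertex and leg factors cancel, as do the terms with even $m$. The edge factor becomes that of (4.2), which proves (1.3).

The even Chern characters of $R\pi_*(\mathcal L\oplus\mathcal L^{-1})$ vanish in positive degree. The class in (1.3) is thus the inverse equivariant Euler class that defines the Gromov–Witten theory of $\mathbb C^2\times[\mathbb C^2/\mathbb Z_L]$ with torus weights $(1,1,-1,-1)$. So (1.2) is the one-point descendant series of this Calabi–Yau fourfold.

### 4.2 Low genus

Write $w_p=\sum_kw_p^{(k)}$, where $k$ is the power of $\psi_0$. The class in (1.3) is pulled back from curves with no marked point. For $p\ge2$ this gives $w_p^{(0)}=0$, and the dilaton equation relates $w_p^{(1)}$ to the graphs with no leg. Including both ends of the cuts,

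$$(\log Z)_p\simeq\frac{L\,\epsilon^{2p-2}}{p-1}\,w_p^{(1)}.\tag{4.3}$$

With $v_a=a(1-a)$, the edge factor in (4.2) is

$$-v_a-\tfrac12v_a^2(\psi+\psi')+\tfrac16(v_a^2-v_a^3)(\psi+\psi')^2-\tfrac12v_a^2\psi\psi'+\dots$$

Let a bar denote the average over flows, and put $y=L^{-2}$. Elementary sums give

$$\bar v=\frac{1-y}6,\qquad\overline{v^2}=\frac{1-y^2}{30},\qquad\overline{v^3}=\frac1{140}+\frac{y^2}{60}-\frac{y^3}{42},$$

$$\Theta\equiv\overline{v_av_bv_{a+b}}=\frac{(1-y)(1-4y)(11+13y)}{2520},$$

where $a+b$ is taken modulo $1$.

At genus one, $w_1=\frac1{24}-\frac12\bar v$. At genus two, graphs with a bridge vanish because $r_0=1$. For $k\ge1$ this leaves the one-vertex graphs with zero, one and two loops, and the theta graph. They give

$$w_2^{(4)}=\frac1{1152},\qquad w_2^{(3)}=-\frac{\bar v}{48},\qquad w_2^{(2)}=\frac{\bar v^2}8-\frac{\overline{v^2}}{24},$$

$$w_2^{(1)}=\frac{\overline{v^2}}{144}-\frac{\overline{v^3}}{36}+\frac{\bar v\,\overline{v^2}}2-\frac\Theta6=\frac{1-y^2}{480}.$$

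Adding these terms gives (1.5).

There are three independent checks.

- For $L=2$ we find $w_2=\frac1{1152}$. This matches the result $\langle\mathcal W\rangle/\langle\mathcal W\rangle^{\rm SYM}\simeq1-\frac x{64}+\frac{x^2}{6144}$ of [9].
- Eq. (4.3) gives $-(\log Z)_2\simeq-x\,(L^4-1)/(1920L^3)$, which is the result of [10] for every $L$.
- For $L=2$, Appendix A gives $w_3^{(1)}=-1/92160$. Then $-(\log Z)_3\simeq x^2/1474560$, as in [9].

Appendix A also gives, for $L=2$,

$$w_3=-\frac7{165888},\qquad w_4=\frac{179}{69672960},\tag{4.4}$$

which completes (1.4).

## 5 Non-symmetric quiver

We now evaluate (3.12) at genus one for arbitrary couplings. Let $\rho=R'(0)$. The contributions come from a genus one vertex with $m=0$ or $m=1$, and from a genus zero vertex with a loop. They give

$$w_{1,I}=\sum_K\frac{\Psi_I[f_K](1)}{h_K^2}\Big(\frac1{24}+\gamma_K\Big),\qquad\gamma_K=\frac1{24}\sum_J\rho_{JK}\Big(\frac{h_K}{h_J}-\frac{h_J}{h_K}\Big)-\frac{\rho_{KK}}2.\tag{5.1}$$

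Write $X'(\chi_K+\delta)=X''_K\,\delta\,(1+a\delta+b\delta^2+\dots)$, and let $\beta(\varphi)=1/(4\sin^2\frac\varphi2)$ and $\beta_{JK}=\beta(\chi_J-\chi_K)$. The first correction to the saddle point of (3.2) gives

$$\rho_{JK}=-\frac{\beta_{JK}}{\sqrt{X''_JX''_K}}\quad(J\ne K),\qquad\rho_{KK}=\frac18+\frac{3b-2a^2-1}{12X''_K}.\tag{5.2}$$

The off-diagonal entries follow from one integration by parts. The term $\frac18$ comes from the beta function.

The sums in (5.1) are fixed by two partial fraction identities,

$$-\Big(\frac1{X'}\Big)'=\sum_J\frac{\beta(\varphi-\chi_J)}{X''_J},\qquad-(\log X')''=\sum_J\beta(\varphi-\chi_J)-\frac{X''}2 .$$

Taking their finite parts at $\varphi=\chi_K$ gives

$$\sum_{J\ne K}\frac{\beta_{JK}}{X_J''}=\frac{b-a^2-\frac1{12}}{X''_K},\qquad\sum_{J\ne K}\beta_{JK}=\frac{X''_K}2+a^2-2b-\frac1{12}.$$

The coefficients $a$ and $b$ cancel in (5.1), leaving

$$\gamma_K=\frac1{24X_K''}-\frac1{12},\qquad\frac1{h_K^2}\Big(\frac1{24}+\gamma_K\Big)=\frac{1-X''_K}{12L^2}.\tag{5.3}$$

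Now use $X''=\frac12\sum_J(1+c_J^2)$ and the identity $c_Jc_K=-1+(c_J-c_K)\cot\frac{\varphi_J-\varphi_K}2$. At a critical point $\sum_Jc_J=0$, so there

$$X''=\frac{L^2}2-\sum_{J\ne K}c_J\cot\frac{\varphi_J-\varphi_K}2 .$$

Finally, $\Psi[c_J](1)=\partial_{\varphi_J}\Psi[1](1)$. Substituting into (5.1) gives (1.7).

For $L=2$ set $\theta=\theta_2=2\pi\lambda_1/(\lambda_1+\lambda_2)$ and $c=\cot\frac\theta2$. Then (1.6) becomes

$$w_{0,1}=\int_0^\infty\frac{dt}{(\cosh t+\cos\frac\theta2)^2}=\frac{1-\frac\theta2c}{\sin^2\frac\theta2},$$

which is the function $w(\theta)$ of [5]. Eq. (1.7) gives $w_{1,1}=\frac1{48}(2c\,\partial_\theta-1)w$.

In [1], $q(\lambda;\theta)$ was defined as the $1/N^2$ coefficient of $\langle\mathcal W_1\rangle$, divided by $w(\theta)$ times the planar SYM value. We find

$$q(\lambda;\theta)\simeq C(\theta)\,\lambda^{3/2},\qquad C(\theta)=-\frac1{192}\,\frac{1+3c^2-\frac\theta2\,c\,(2+3c^2)}{1-\frac\theta2\,c}.\tag{5.4}$$

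This coefficient is negative for all $0<\theta<2\pi$. For $c\le0$ that is evident. For $c>0$ it is the inequality $\arctan t<t(3+t^2)/(3+2t^2)$ with $t=1/c$, which follows by comparing derivatives.

The exponent is therefore exactly $3/2$ for every $\theta$. Ref. [1] estimated it as $1.3(2)$ at $\theta=\frac\pi2$ and $1.6(2)$ at $\theta=\frac{3\pi}2$. At these points,

$$C\big(\tfrac\pi2\big)=-\frac{16-5\pi}{192\,(4-\pi)},\qquad C\big(\tfrac{3\pi}2\big)=-\frac{16+15\pi}{192\,(4+3\pi)}.$$

## Appendix A. Genus three and four in the $\mathbb Z_2$ orbifold

For $L=2$ all non-vanishing edges in (4.2) carry $a=\frac12$. Each vertex therefore meets an even number of edge ends. Let

$$r(z)=r_{1/2}(4z)=1+z+\tfrac12z^2-\tfrac12z^3-\tfrac58z^4+\tfrac{23}8z^5+\tfrac{53}{16}z^6-\tfrac{593}{16}z^7-\tfrac{5165}{128}z^8+\dots,$$

$$\sum_{i,j}e_{ij}z^iz'^j=\frac{r(z)r(z')-1}{z+z'}.$$

Dimension counting gives $w_p^{(k)}=4^{k-3p+2}m_k$, where $m_k$ is computed with edge factor $-\sum e_{ij}\psi^i\psi'^j$.

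We use the standard notation $\langle\tau_{i_1}\cdots\tau_{i_n}\rangle_g$ for intersection numbers [18]. All those needed follow, by the string and dilaton equations, from $\langle\tau_0^3\rangle_0=1$, $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$ and

$$\langle\tau_2\tau_3\rangle_2=\tfrac{29}{5760},\quad\langle\tau_2^3\rangle_2=\tfrac7{240},\quad\langle\tau_2\tau_6\rangle_3=\tfrac{77}{414720},\quad\langle\tau_3\tau_5\rangle_3=\tfrac{503}{1451520},$$

$$\langle\tau_4^2\rangle_3=\tfrac{607}{1451520},\quad\langle\tau_2^2\tau_5\rangle_3=\tfrac{17}{5760},\quad\langle\tau_2\tau_3\tau_4\rangle_3=\tfrac{1121}{241920},\quad\langle\tau_3^3\rangle_3=\tfrac{583}{96768}.$$

Put $\varepsilon_j=\sum_ie_{ij}\tau_i$ and $\ell=\sum_j\varepsilon_j\tau_j$. The loops attached to a single vertex are summed by

$$\langle\!\langle O\rangle\!\rangle_g=\sum_{n\ge0}\frac1{n!}\big\langle O\,(-\ell/4)^n\big\rangle_{g-n}.$$

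A second vertex joined by two edges inserts $d/4$, where $d=\sum\varepsilon_i\Sigma_{ij}\varepsilon_j$ and $\Sigma_{ij}=\langle\!\langle\tau_i\tau_j\rangle\!\rangle_1$. The non-zero entries of the symmetric matrix $\Sigma$ are $\Sigma_{00}=\Sigma_{10}=-\frac14$ and $\Sigma_{20}=\Sigma_{11}=\frac1{24}$. A genus zero vertex joined by four edges inserts $\kappa=\varepsilon_0^3\varepsilon_1/48$.

**Genus three.** For $k\ge1$,

$$m_k=\langle\!\langle\tau_k\rangle\!\rangle_3+\tfrac14\langle\!\langle\tau_kd\rangle\!\rangle_1+\langle\tau_k\kappa\rangle_0 .$$

The graph with no edges gives $m_7=1/82944$. The other contributions, in units of $1/23040$, are as follows.

| graph | $k=6$ | $5$ | $4$ | $3$ | $2$ | $1$ |
|---|---|---|---|---|---|---|
| one loop | $-5$ | $-20$ | $-16$ | $87/2$ | $13$ | $-109$ |
| two loops | | $30$ | $240$ | $660$ | $195$ | $-1320$ |
| three loops | | | $-60$ | $-720$ | $-3240$ | $-5400$ |
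| $d$ | | | | $-255/2$ | $-405$ | $165$ |
| $d$ and a loop | | | | | $765$ | $3960$ |
| $\kappa$ | | | | | $240$ | $1680$ |
| total | $-5$ | $10$ | $164$ | $-144$ | $-2432$ | $-1024$ |

Thus $w_3^{(1)}=-1/92160$ and $w_3=\sum_k4^{k-7}m_k=-7/165888$.

**Genus four.** For $k\ge2$,

$$m_k=\langle\!\langle\tau_k\rangle\!\rangle_4+\tfrac14\langle\!\langle\tau_kd\rangle\!\rangle_2+\langle\!\langle\tau_k\kappa\rangle\!\rangle_1+\tfrac14\langle\!\langle\tau_kd'\rangle\!\rangle_1+\big\langle\tau_k\big(\tfrac1{32}d^2+\kappa'\big)\big\rangle_0 .$$

Here $d'$ and $\kappa'$ are the next-order two-edge and four-edge insertions. The first is $d'=\varepsilon^T(\Sigma'-\Sigma e\Sigma)\varepsilon$, with

$$\Sigma'_{ij}=\langle\!\langle\tau_i\tau_j\rangle\!\rangle_2+\tfrac14\langle\tau_i\tau_jd\rangle_0-\tfrac1{24}\sum_{a,b,c}\langle\tau_i\tau_a\tau_b\tau_c\rangle_0\langle\tau_j\varepsilon_a\varepsilon_b\varepsilon_c\rangle_0 .$$

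To the order needed,

$$d'=-\tfrac{4319}{9216}\tau_0^2+\tfrac{57863}{184320}\tau_0\tau_1,\qquad\kappa'=\big(\tfrac{13}{512}-\tfrac{19}{36864}+\tfrac{11}{512}\big)\tau_0^4 .$$

The three terms of $\kappa'$ come, in order, from inserting $\Sigma$ on one edge of $\kappa$, from replacing its vertex by $\langle\!\langle\cdots\rangle\!\rangle_1$, and from replacing it by two genus zero vertices joined by two edges.

The contributions to $S=\sum_{k\ge2}4^{k-2}m_k$ are listed below. In the first four rows they are ordered by the number of loops at the leg vertex.

| term | contributions |
|---|---|
| $\langle\!\langle\tau_k\rangle\!\rangle_4$ | $\frac2{243}-\frac{24967391}{185794560}+\frac{1149239}{1474560}-\frac{78415}{36864}+\frac{4269}{2048}$ |
| $d$ | $-\frac{32383}{737280}+\frac{18835}{49152}-\frac{2289}{4096}$ |
| $\kappa$ | $\frac{917}{6144}-\frac{347}{768}$ |
| $d'$ | $-\frac{38299}{2949120}+\frac{4319}{147456}$ |
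| $d^2$ and $\kappa'$ | $\frac{289}{32768}+\frac{1709}{36864}$ |

Their sum is $S=272/1701$.

For the $k=1$ term we use (4.3) and the value $(\log Z)_4\simeq x^3/743178240$ from eqs. (1.11) and (1.12) of [9]. This gives $w_4^{(1)}=1/7741440$. Hence

$$w_4=4^{-8}S+w_4^{(1)}=\frac{179}{69672960}.$$
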